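# Sharp moment asymptotics for branching random walks in an arbitrary i.i.d. environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles on $\mathbb Z^d$ perform continuous-time simple random walks and split or die at rates given by two i.i.d. fields. Let $m_n$ be the $n$-th moment of the population size for fixed rates, and let $\langle\cdot\rangle$ be the average over the rates. Gün, König and Sekulović showed that $\langle m_n^p\rangle$ and $\langle m_1^{np}\rangle$ agree up to a factor $e^{o(t)}$, under regularity and growth conditions on the tails of the branching rate.

We remove these conditions, admit all real $p>0$, and find the exact constant. For every potential that is unbounded above and has finite exponential moments, $\langle m_n^p\rangle\sim(n!)^p\langle m_1^{np}\rangle$. For potentials bounded above we obtain the exact constant in the supercritical and subcritical cases, and the exact order in the critical case. We also treat local population sizes. The main tool is a set of pointwise comparisons between $m_n$ and $m_1$ in a fixed environment.

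## 1. Introduction

The expected size of a branching random walk in random environment (BRWRE) solves the parabolic Anderson model, and its annealed asymptotics are known in great detail [GM90, GM98, BK01, HKM06, GS11]. Much less is known about the higher moments of the population size. Albeverio, Bogachev, Molchanov and Yarovaya [A00] found the leading logarithmic term for Weibull tails. Gün, König and Sekulović [GKS13] found the second term for a larger class of tails. As far as we know, theirs is the most precise result available; see the accounts in [K20, KY21]. Potentials without exponential moments lead to different questions [OR16].

In this paper we reduce the higher moments to the first one, for every i.i.d. environment in which the annealed moments are finite. Apart from a critical case, the reduction is exact up to a factor $1+o(1)$.

### 1.1 Branching random walk in random environment

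Let $\xi_0$ and $\xi_2$ be independent i.i.d. fields on $\mathbb Z^d$ with values in $[0,\infty)$. We write $\mathrm{Prob}$ and $\langle\cdot\rangle$ for their law and expectation. Given the fields, each particle moves as a random walk with generator $\kappa\Delta$, where $\kappa>0$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. At the site $z$ it splits in two at rate $\xi_2(z)$ and dies at rate $\xi_0(z)$. Expectation for the process started from one particle at $x$ is denoted by $E_x$.

Let $\eta(t,A)$ be the number of particles in $A\subset\mathbb Z^d$ at time $t$, and put
$$m_n(t,x)=E_x[\eta(t,\mathbb Z^d)^n],\qquad m_n(t,x,y)=E_x[\eta(t,\{y\})^n].$$
The potential is $\xi=\xi_2-\xi_0$. Our only hypothesis is
$$H(t)=\log\langle e^{t\xi(0)}\rangle<\infty\qquad\text{for all }t>0,\tag{1.1}$$
which is necessary for the annealed moments to be finite at all times. We exclude the degenerate cases $\xi_2\equiv0$ and $\xi\equiv0$. Put
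$$b=\operatorname{esssup}\xi_2(0),\qquad b_0=\operatorname{essinf}\xi_0(0),\qquad a=b-b_0=\operatorname{esssup}\xi(0).$$

### 1.2 Connection with the parabolic Anderson model

Let $X$ be the walk with generator $\kappa\Delta$, with law $\mathbb P_x$ and expectation $\mathbb E_x$. The first moment solves $\partial_tm_1=\kappa\Delta m_1+\xi m_1$, and
$$m_1(t,x,y)=\mathbb E_x\Big[e^{\int_0^t\xi(X_s)\,ds}\mathbf 1\{X_t=y\}\Big],\qquad m_1(t,x)=\sum_ym_1(t,x,y).$$
Suppose that, for some $\rho\in[0,\infty]$,
$$\lim_{t\to\infty}\frac{H(ct)-cH(t)}{t}=\rho c\log c,\qquad c\in(0,1).\tag{1.2}$$
Gärtner and Molchanov [GM98] proved that then, for $q\in\mathbb N$,
$$\langle m_1^q(t,x)\rangle=\exp\big(H(qt)-2d\kappa\chi(\rho/\kappa)qt+o(t)\big),\tag{1.3}$$
where $\chi$ is given by a variational formula and $\chi(\infty)=1$. Two-term expansions for the remaining universality classes are in [BK01, HKM06]. For a class containing the Weibull tails, [GS11] gives asymptotics up to a factor $1+o(1)$. Our proofs use none of these results.

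### 1.3 Moments of the BRWRE

The main theorem of [GKS13] states that $\langle m_n^p(t,x)\rangle$ has the asymptotics (1.3) with $q=np$, for $n,p\in\mathbb N$. It assumes (1.2) and, when $\rho=\infty$, also
$$\langle\xi_2(0)^je^{t\xi_2(0)}\rangle\le e^{o(t)}\langle e^{t\xi_2(0)}\rangle\qquad\text{for all }j\in\mathbb N.\tag{1.4}$$
(For $\rho=0$ it has to be read with the proviso $a\ge0$.) The authors conjectured that a version holds in all four universality classes of [HKM06], and that $\langle m_n\rangle\approx\langle m_1\rangle$ if $a<0$.

Put $\gamma=b/|a|$ if $0<|a|<\infty$, and $\gamma=1$ if $a=\infty$. Let $c_{n,j}$ be the number of surjections from $\{1,\dots,n\}$ onto $\{1,\dots,j\}$. If $a=0$, let $\alpha=\alpha(t)$ be the unique solution of
$$\alpha^{d+2}\,|H(t\alpha^{-d})|=t.\tag{1.5}$$
This is a variant of the scale function of [BK01, HKM06]. For example, $\alpha(t)\asymp t^{1/(d+2)}$ if $\xi(0)$ has an atom at $0$. Here $\asymp$ means that the ratio stays between two positive constants.

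**Theorem 1.1 (Total population).** *Assume (1.1). Let $n\in\mathbb N$, $p\in(0,\infty)$ and $x\in\mathbb Z^d$. As $t\to\infty$, the following holds.*

*(i) If $0<a\le\infty$, then*
$$\langle m_n^p(t,x)\rangle\sim\big(n!\,\gamma^{n-1}\big)^p\,\langle m_1^{np}(t,x)\rangle .$$

*(ii) If $a<0$, then*
$$\langle m_n^p(t,x)\rangle\sim\Big(\sum_{j=1}^nc_{n,j}\gamma^{j-1}\Big)^p\langle m_1^p(t,x)\rangle .$$

*(iii) If $a=0$, then*
$$\langle m_n^p(t,x)\rangle\asymp\alpha(t)^{2(n-1)p}\,\langle m_1^p(t,x)\rangle .$$

This proves both conjectures. It also shows that (1.4) is not needed for the total population. For $a>0$, every expansion quoted in Section 1.2 transfers to $\langle m_n^p\rangle$ with no loss of precision.

### 1.4 Local population sizes

For $a<\infty$, let $\bar m_n$ denote the moments of the homogeneous process with $\xi_2\equiv b$ and $\xi_0\equiv b_0$.

**Theorem 1.2 (Local population).** *Assume (1.1). Let $n\in\mathbb N$, $p\in(0,\infty)$ and $x,y\in\mathbb Z^d$. As $t\to\infty$, the following holds.*

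*(i) If $0<a\le\infty$, then*
$$\langle m_n^p(t,x,y)\rangle=\big(n!\,\gamma^{n-1}\big)^p\langle m_1^{np}(t,x,y)\rangle+o\big(\langle m_1^{np}(t,y,y)\rangle\big).$$
*If $a<\infty$ or $x=y$, the error term is negligible compared with the main term.*

*(ii) If $a<0$, or if $a=0$ and $d\ge3$, then $\langle m_n^p(t,x,y)\rangle\sim\nu_n^p\langle m_1^p(t,x,y)\rangle$, where*
$$\nu_n=\lim_{s\to\infty}e^{-as}\sum_z\bar m_n(s,z,0)\in[1,\infty).$$

*(iii) If $a=0$ and $d\le2$, then $\langle m_n^p(t,x,y)\rangle\asymp\Theta^{(n-1)p}\langle m_1^p(t,x,y)\rangle$, where $\Theta=\alpha(t)$ for $d=1$ and $\Theta=\log\alpha(t)$ for $d=2$.*

For $a=\infty$ and $x\ne y$, asymptotic equivalence can fail, even on the exponential scale.

**Proposition 1.3.** *Let $\xi_0\equiv1$, and let $\xi_2(0)-1$ be Poisson distributed with mean one. Let $x\sim y$, $n\ge2$, $p\ge1$ and $q=np$. There are $C,c>0$ such that, for large $t$,*
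$$\langle m_1^q(t,x,y)\rangle\le Ct^qe^{-q^2t}\,e^{H(qt)-2d\kappa qt},\qquad\langle m_n^p(t,x,y)\rangle\ge c\,e^{-pqt}\,e^{H(qt)-2d\kappa qt}.$$

This environment satisfies (1.2) with $\rho=\infty$. The first bound therefore also shows that (1.4) cannot simply be dropped from the local statement of [GKS13].

### 1.5 Discussion

The constants in Theorem 1.1 are those of a birth-and-death process with rates $b$ and $b_0$. For $a>0$, the number $n!\gamma^{n-1}$ is the $n$-th moment of its martingale limit. For $a<0$, the constant is the ratio of the $n$-th to the first moment of its Yaglom limit.

Heuristically, the relevant splittings happen at the beginning of $[0,t]$ if $a>0$, and at the end if $a<0$. In both cases the rates seen there are close to their extreme values. If $a=0$, the relevant splittings fill the last $\alpha^2$ units of time.

For $a=\infty$, the proof uses only shift invariance of the environment and the bound $\log\langle e^{t\xi_2(0)}\rangle\le H(t)+O(t)$. So that case extends to stationary environments satisfying this bound.

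Two questions remain open. We do not identify constants in parts (iii) of the theorems; we expect them to depend on the shape of the intermittent islands. For $a=\infty$ and $x\neq y$, Theorem 1.2(i) does not always determine the order of the local moments.

## 2. Pointwise bounds for $m_n$

In this section the environment is fixed. Let $A$ be either $\mathbb Z^d$ (the *total case*) or $\{y\}$ (the *local case*), and put
$$u_n(t,x)=E_x[\eta(t,A)^n],\qquad f_n(t,x)=E_x\binom{\eta(t,A)}{n},\qquad u=u_1=f_1.$$
Then $u_n=\sum_{j=1}^nc_{n,j}f_j$, and $c_{n,n}=n!$.

Let $D=2d\kappa$, let $N_t$ be the number of jumps of $X$ up to time $t$, and let $I_t=\int_0^t\xi(X_s)\,ds$. Define
$$k_t(z)=\mathbb P_0(X_t=z),\qquad S_tf(x)=\mathbb E_xf(X_t),\qquad T_tf(x)=\mathbb E_x[e^{I_t}f(X_t)].$$
Thus $u(t)=T_t\mathbf 1_A$, and $T_t$ has the symmetric kernel $m_1(t,\cdot,\cdot)$.

We classify the sets of $n\geq 2$ particles by the time and place at which their last common ancestor splits. Splittings at $(s,z)$ have intensity $m_1(s,x,z)\xi_2(z)\,ds$. This gives the known recursion (cf. [A00, GKS13])
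$$f_n(t)=\int_0^tT_{t-s}\Big[\xi_2\sum_{i=1}^{n-1}f_i(s)f_{n-i}(s)\Big]ds,\qquad n\ge2.\tag{2.1}$$

We write $|\cdot|$ for the $\ell^1$-norm and $B_R=[-R,R]^d\cap\mathbb Z^d$. We use the following standard facts (see [LL10]). For $s\ge1$,
$$k_s(z)\le Cs^{-d/2}e^{-2|z|/\sqrt s},\qquad\sup_{s'\le s}\mathbb E_0e^{|X_{s'}|/\sqrt s}\le C,\qquad\inf_{|z|\le2d\sqrt s}k_s(z)\ge cs^{-d/2}.\tag{2.2}$$
By the local central limit theorem, $\sup_z|s^{d/2}k_s(z)-\varphi(z/\sqrt s)|\to0$ for a Gaussian density $\varphi$. The principal Dirichlet eigenfunction of $B_R$ is a product of cosines, which gives
$$\mathbb P_0\big(X_t=0,\ X_s\in B_R\text{ for all }s\le t\big)\ge|B_R|^{-1}e^{-Ct/R^2},\qquad R\ge1.\tag{2.3}$$
Finally, multiplying the jump rate by $\vartheta$ changes the law of $X$ on $[0,s]$ by the density
$$\vartheta^{N_s}e^{-D(\vartheta-1)s}.\tag{2.4}$$

Our first lemma says that $u$ grows fast wherever it is large. It plays the part of a differential Harnack inequality of Li–Yau type; see [BHL15] for such inequalities on graphs.

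**Lemma 2.1.** *(a) For $0<s\le t$, we have $u(t,x)\ge e^{-D(t-s)}u(s,x)^{t/s}$.*

*(b) Suppose $\xi\le a<\infty$. For each $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$, depending only on $\varepsilon$ and $D$, such that $v(t,x)=\max\{u(t,x),e^{(a-\delta)t}\}$ satisfies*
$$v(t,x)\ge e^{(a-\varepsilon)(t-s)}v(s,x),\qquad0\le s\le t.$$

*Proof.* Rescaling time and using (2.4), we get for $\vartheta\ge1$
$$u(\vartheta s,x)=e^{-D(\vartheta-1)s}\,\mathbb E_x\big[e^{\vartheta I_s}\vartheta^{N_s}\mathbf 1_A(X_s)\big].\tag{2.5}$$
Since $\vartheta^{N_s}\ge1$, part (a) follows from Jensen's inequality.

For (b), consider $s>0$ with $u(s,x)\ge e^{(a-\delta)s}$. Let $Q$ be the path measure with density $e^{I_s}\mathbf 1_A(X_s)/u(s,x)$. By (2.5) and Jensen's inequality under $Q$, the lower right derivative of $\log u(\cdot,x)$ at $s$ is at least $s^{-1}E_Q[I_s+N_s]-D$.

Put $\sigma=\sqrt\delta\le1$. Another application of Jensen's inequality gives
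$$e^{-Ds(1-e^{-\sigma})}=\mathbb E_xe^{-\sigma N_s}\ge u(s,x)\exp\big(-E_Q[I_s+\sigma N_s]\big).$$
Hence $E_Q[I_s+\sigma N_s]\ge(a-\delta)s+Ds(\sigma-\sigma^2/2)$. Subtract $(1-\sigma)E_QI_s\le(1-\sigma)as$ and divide by $\sigma s$. This shows that the derivative is at least $a-(1+D/2)\sqrt\delta$.

For small $\delta$, the continuous function $\log v(\cdot,x)$ therefore has lower right derivative at least $a-\varepsilon$ at every $s>0$. ∎

**Lemma 2.2.** *If $\xi_2\ge\gamma\xi$ for some $\gamma>0$, then $f_n\ge\gamma^{n-1}(u-1)_+^n$.*

*Proof.* Put $\phi_1(r)=r$ and $\phi_n(r)=r(r-1)_+^{n-1}$ for $n\geq2$. These functions are convex on $[0,\infty)$. With left derivatives,
$$0\le r\phi_n'(r)-\phi_n(r)\le\sum_{i=1}^{n-1}\phi_i(r)\phi_{n-i}(r),\qquad n\ge2,$$
where the second inequality is an equality for $r>1$.

Let $u_B$ be the analogue of $u$ with zero boundary condition in a finite box $B$, and let $g_n=\gamma^{n-1}\phi_n(u_B)$. Convexity gives $\Delta\phi_n(u_B)\ge\phi_n'(u_B)\Delta u_B$. So in $B$, for almost all $t$ and $n\ge2$,
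$$(\partial_t-\kappa\Delta-\xi)g_n\le\gamma^{n-1}\xi\,\big(u_B\phi_n'(u_B)-\phi_n(u_B)\big)\le\xi_2\sum_{i=1}^{n-1}g_ig_{n-i}.$$
Moreover $g_n(0)=0$ for $n\ge2$. Variation of constants, (2.1) and induction give $g_n\le f_n$. Now let $B\uparrow\mathbb Z^d$. ∎

The matching upper bound compares $f_n$ with any majorant of $u$ that varies slowly in space and grows fast in time.

**Lemma 2.3.** *Let $\theta\in(0,1)$, $\Gamma>0$ and $g:\mathbb Z^d\to\mathbb R$. Let $M\ge u$ satisfy*
$$M(t,x')\le\theta^{-1}M(t,x)\quad(x'\sim x),\qquad M(t,x)\ge e^{g(x)(t-s)}M(s,x)\quad(0\le s\le t).$$
*Suppose that*
$$jg-\xi-D(\theta^{-j}-1)\ge(j-1)\xi_2/\Gamma,\qquad2\le j\le n.\tag{2.6}$$
*Then $f_j\le\Gamma^{j-1}M^j$ for $1\le j\le n$.*

*Proof.* Following a path from $x$ through its holding intervals and jumps, we find
$$M(t-s,X_s)\le M(t,x)\,\theta^{-N_s}e^{-\int_0^sg(X_{s'})\,ds'}.$$
We use induction on $j$. Let $\widetilde{\mathbb E}_x$ refer to the walk with jump rate $D\theta^{-j}$. By (2.1), (2.4) and (2.6),
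$$f_j(t,x)\le(j-1)\Gamma^{j-2}M(t,x)^j\;\widetilde{\mathbb E}_x\int_0^t\xi_2(X_s)\exp\Big(-\frac{j-1}\Gamma\int_0^s\xi_2(X_{s'})\,ds'\Big)ds.$$
The time integral is at most $\Gamma/(j-1)$ along every path. ∎

The remaining lemmas are used for $a\le0$.

**Lemma 2.4.** *Suppose $\xi_2\le b<\infty$ and $\sup_zu(s,z)\le w(s)$ for all $s$. Put $G(t)=b\int_0^tw(s)\,ds$. Then $f_n(t)\le G(t)^{n-1}u(t)$, and*
$$0\le f_n(t)-T_{t-s}f_n(s)\le\big(G(t)^{n-1}-G(s)^{n-1}\big)u(t),\qquad s\le t.$$
*The same holds if particles are also killed on leaving a box.*

*Proof.* The case $n=1$ is trivial. For $n\geq2$, the middle expression is the part of the integral in (2.1) over times $s'\in[s,t]$. By induction, the integrand is at most $(n-1)bw(s')G(s')^{n-2}T_{t-s'}u(s')$, and $T_{t-s'}u(s')=u(t)$. Taking $s=0$ gives the first claim. ∎

**Lemma 2.5.** *If $\xi\le0$ and $\xi_0\ge b$, then $u_2(t)\ge b\int_0^tT_{t-s}[u(s)^2]\,ds$.*

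*Proof.* Put $V=-\xi$, so that $\xi_2\ge b-V$. Since $u(s,z)^2\le\mathbb E_z[e^{2I_s}\mathbf 1_A(X_s)]$, the Markov property gives
$$\int_0^tT_{t-s}[Vu(s)^2](x)\,ds\le\mathbb E_x\Big[e^{I_t}\mathbf 1_A(X_t)\int_0^tV(X_s)e^{I_t-I_s}\,ds\Big]\le u(t,x).$$
The claim follows from (2.1) and $u_2\ge u+f_2$. ∎

The next proof uses a functional calculus argument going back to Dixmier [D60]; see [H90] for Schrödinger operators.

**Lemma 2.6.** *For each $K>0$ there is $C_K=C_K(d,\kappa)$ such that, whenever $\xi\le0$,*
$$m_1(t-s,x)\le C_K\big(m_1(t,x)+e^{-Kt/s}\big),\qquad1\le s\le t.$$

*Proof.* The operator $Y=T_s$ is self-adjoint on $\ell^2$, with spectrum in $[0,1]$. We first show that
$$\|e^{i\omega Y}Y\delta_z\|_1\le C(1+|\omega|)^{d/2},\qquad\omega\in\mathbb R.$$
Let $C_0=\sup_{s\ge1}\mathbb E_0e^{|X_s|/\sqrt s}$, and consider the ball of radius $C_0(1+|\omega|)\sqrt s$ around $z$. Inside it, use the Cauchy–Schwarz inequality and $\|Y\delta_z\|_2^2\le k_{2s}(0)\le Cs^{-d/2}$. Outside it, use
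$$|e^{i\omega Y}Y\delta_z|\le\sum_{j\ge0}\frac{|\omega|^j}{j!}\,k_{(j+1)s}(\cdot-z).$$
By Chebyshev's inequality, the mass outside is at most $e^{-C_0(1+|\omega|)}C_0e^{C_0|\omega|}\le C_0$. This proves the bound. Fourier inversion now gives
$$\|F(Y)Y\|_{\ell^1\to\ell^1}\le C\|F\|_{C^{d+1}}\tag{2.7}$$
for all $F\in C^{d+1}(\mathbb R)$ supported in $[0,2]$.

Let $j=\lfloor t/s\rfloor$. As $m_1\le1$, we may assume $j\ge d+4$. Take a smooth function $\psi$ supported in $(0,2)$ and equal to $1$ on $[e^{-2K},1]$. For $\lambda\in[0,1]$,
$$\lambda^{j-1}=F_1(\lambda)\lambda\cdot\lambda^j+F_2(\lambda)\lambda,$$
where $F_1(\lambda)=\psi(\lambda)/\lambda^2$ and $F_2(\lambda)=\lambda^{j-2}(1-\psi(\lambda))\mathbf 1_{[0,1]}(\lambda)$. We have
$$\|F_1\|_{C^{d+1}}\le C_K,\qquad\|F_2\|_{C^{d+1}}\le C_Kj^{d+1}e^{-2Kj}\le C_K'e^{-Kt/s}.$$
Put $\mu=T_{t-js}\delta_x$. Then $\|\mu\|_1\le1$, $\|Y^{j-1}\mu\|_1=m_1(t-s,x)$ and $\|Y^j\mu\|_1=m_1(t,x)$. The claim follows from (2.7). ∎

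## 3. Proof of the main results

We treat the total and local cases together. Let $x_0=x$ in the total case and $x_0=y$ in the local case. For $q>0$ put $U_q(t)=\langle u(t,x_0)^q\rangle$, which is finite by (1.1) and Jensen's inequality. Then
$$\langle u(t,z)^q\rangle\le U_q(t)\qquad\text{for all }z.\tag{3.1}$$
This follows from shift invariance, together with $m_1(t,z,y)^2\le m_1(t,z,z)\,m_1(t,y,y)$ in the local case. We also have
$$U_q(t)\ge e^{H(qt)-Dqt},\qquad\text{and}\qquad U_q(t)\ge e^{qat-o(t)}\ \text{ if }a<\infty.\tag{3.2}$$
For the first bound, keep the walk at $x_0$. For the second, use (2.3) on the event that $\xi$ is close to $a$ throughout a large fixed box.

### 3.1 Flatness of the first moment

Let $\mathbf P_t$ be the law with density $u(t,x_0)^q/U_q(t)$ with respect to $\mathrm{Prob}$. For $R\ge1$ put
$$W_R(t)=\sup_ze^{-|z-x_0|/R}u(t,z).$$
For $q<1$, the next proof adapts the absorption argument behind the mean value inequality for small powers of harmonic functions (see [FS72]).

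**Lemma 3.1.** *Let $a<\infty$ and $q>0$. As $t\to\infty$, the following holds.*

*(a) $\langle W_R(t)^q\rangle\sim U_q(t)$ for every $R\ge1$.*

*(b) For every $s\ge0$ and every $\pi\ge0$ with $\sum_z\pi(z)e^{|z|}<\infty$,*
$$\sum_z\pi(z)\frac{e^{as}u(t-s,z)}{u(t,x_0)}\longrightarrow\sum_z\pi(z)\qquad\text{in }\mathbf P_t\text{-probability}.$$

*(c) $\langle|u(t,z)^q-u(t,x_0)^q|\rangle=o(U_q(t))$ for every $z$.*

*Proof.* (a) Put $\beta(R)=\limsup_t\langle W_R(t)^q\rangle/U_q(t)$. Bounding the supremum by a sum and using (3.1), we get $1\le\beta(R)\le CR^d$.

Fix $K\ge2$, and put $\ell=KR$ and $s=\ell^2$. With $\varepsilon,\delta$ as in Lemma 2.1(b),
$$u(t)\le e^{as}S_su(t-s)\le e^{\varepsilon s}\big(S_su(t)+e^{(a-\delta)t}\big).$$
Therefore
$$W_R(t)\le e^{\varepsilon s}\Big(\sum_z\tilde k(z)u(t,x_0+z)+e^{(a-\delta)t}\Big),\qquad\tilde k(z)=\sup_{z'}e^{-K|z'|/\ell}k_s(z-z').$$
Let $r=\min(q,1)$ and $\Sigma=\sum_ze^{|z|/(K\ell)}\tilde k(z)$. We insert
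$$u(t,x_0+z)\le u(t,x_0+z)^r\big(e^{|z|/(K\ell)}W_{K\ell}(t)\big)^{1-r}.$$
Hölder's inequality, Jensen's inequality for the power $q/r\ge1$, and (3.1) give
$$\Big\langle\Big(\sum_z\tilde k(z)u(t,x_0+z)\Big)^q\Big\rangle\le\Sigma^q\,\langle W_{K\ell}(t)^q\rangle^{1-r}\,U_q(t)^r.$$
By (3.2), $e^{q(a-\delta)t}=o(U_q(t))$. Letting $t\to\infty$ and then $\varepsilon\downarrow0$, we obtain
$$\beta(R)\le\Sigma^q\,\beta(K^2R)^{1-r}.\tag{3.3}$$

By (2.2), $\tilde k(z)\le C\ell^{-d}e^{-2|z|/\ell}$. By the local central limit theorem and the Lipschitz continuity of $\varphi$,
$$\tilde k(z)\le\ell^{-d}\big(\varphi(z/\ell)+C/K+o(1)\big)$$
as $\ell\to\infty$, uniformly in $z$. So for each $\varepsilon'>0$ there is $K$ such that $\Sigma\le1+\varepsilon'$ for all $R\ge1$. Iterating (3.3) $j$ times yields
$$\beta(R)\le(1+\varepsilon')^{q/r}\big(CK^{2jd}R^d\big)^{(1-r)^j}.$$
Let $j\to\infty$ and then $\varepsilon'\downarrow0$. This gives $\beta(R)=1$.

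(b) Put $\psi_s(z)=e^{as}u(t-s,z)/u(t,x_0)$. By Lemma 2.1(b),
$$\psi_s(z)\le e^{\varepsilon s+|z-x_0|/R}\;\frac{\max\{W_R(t),e^{(a-\delta)t}\}}{u(t,x_0)}.\tag{3.4}$$
The quotient is at least $1$, and by (a) and (3.2) it tends to $1$ in $\mathbf P_t$-probability. Since $\varepsilon$ and $R$ are arbitrary, $\sum_zk_s(z-x_0)(\psi_s(z)-1)_+\to0$. On the other hand, $\sum_zk_s(z-x_0)\psi_s(z)\ge1$, because $T_s\le e^{as}S_s$. Hence $\psi_s(z)\to1$ for every $z$ and every $s>0$.

For $s=0$, the same conclusion follows from (3.4) and
$$e^{-\varepsilon}\psi_1(z)\le\max\{\psi_0(z),\,e^{(a-\delta)t}/u(t,x_0)\}.$$
Finally, (3.4) with $R=1$ lets us sum against $\pi$.

(c) By (3.1), $\psi_0(z)^q$ has $\mathbf P_t$-mean at most $1$. It tends to $1$ in probability, and hence in $L^1(\mathbf P_t)$. ∎

### 3.2 The case $a>0$: proof of the lower bound

Let $q=np$. Almost surely $\xi_2\ge\gamma\xi$. This is clear for $a=\infty$. For $a<\infty$ we have $\gamma\geq1$ and
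$$\gamma\xi\le\xi_2+(\gamma-1)b-\gamma b_0=\xi_2.$$
Since $u_n\ge n!f_n$, Lemma 2.2 gives, for every $\varepsilon\in(0,1)$,
$$u_n^p\ge(n!\gamma^{n-1})^p\big((1-\varepsilon)^qu^q-\varepsilon^{-q}\big).$$
By (3.2), $U_q(t)\to\infty$. Together with (3.1), this shows
$$\langle u_n(t,x)^p\rangle\ge(n!\gamma^{n-1})^p\langle u(t,x)^q\rangle-o(U_q(t)).\tag{3.5}$$

### 3.3 The case $a>0$: proof of the upper bound

We apply Lemma 2.3 to a function of the form
$$M(t,x)=\sup_z\theta^{|z-x|}v(t,z),$$
which always satisfies the spatial condition of that lemma. In both cases below, $M\ge e^{ct}$ with a deterministic $c>0$. The lemma will therefore give
$$u_n\le(1+o(1))\,n!\,\Gamma^{n-1}M^n,\tag{3.6}$$
with a deterministic error term.

*Case $a=\infty$.* Fix $\varepsilon\in(0,1/5)$ and $\theta\in(0,1)$. Put
$$K=D\theta^{-n}/\varepsilon,\qquad\zeta=\max\{\xi_2,K\},\qquad v(t,z)=\max\{u(t,z),e^{(1-\varepsilon)t\zeta(z)}\}.$$
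The inequality of Lemma 2.1(a) holds for $u$ and for exponential functions of $t$. It is preserved under multiplication by constants in $(0,1]$ and under suprema, so it holds for $M$. Since $M(s,x)\ge e^{(1-\varepsilon)s\zeta(x)}$ and $D\le\varepsilon\zeta$,
$$M(t,x)\ge e^{-D(t-s)}M(s,x)^{(t-s)/s}M(s,x)\ge e^{(1-2\varepsilon)\zeta(x)(t-s)}M(s,x).$$
The resulting inequality also holds for $s=0$, because $M(0,x)=1$. With $g=(1-2\varepsilon)\zeta$ and $2\le j\le n$,
$$jg-\xi-D\theta^{-j}\ge\big(j-1-(2j+1)\varepsilon\big)\zeta\ge(j-1)(1-5\varepsilon)\xi_2.$$
Thus (3.6) holds with $\Gamma=(1-5\varepsilon)^{-1}$.

Let $H_2(t)=\log\langle e^{t\xi_2(0)}\rangle$. Bounding the supremum by a sum, and using (3.1) and the convexity of $H_2$, we get
$$\langle M(t,x)^q\rangle\le\langle u(t,x)^q\rangle+U_q(t)\sum_{z\ne0}\theta^{q|z|}+C_\theta\big(e^{(1-\varepsilon)H_2(qt)}+e^{qKt}\big).$$
By independence, $H_2(t)=H(t)+O(t)$, and $H_2(t)/t\to\infty$. So the last term is $o(U_q(t))$ by (3.2). Letting $t\to\infty$ and then $\varepsilon,\theta\downarrow0$ gives the reverse inequality to (3.5).

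*Case $0<a<\infty$.* Fix $\varepsilon\in(0,a/3)$, and take $v$ from Lemma 2.1(b). Choose $\theta=e^{-1/R}$ so close to $1$ that $D(\theta^{-n}-1)\le\varepsilon$ and $\theta^{-|x-x_0|}\le1+\varepsilon$. The growth condition of Lemma 2.3 holds with $g=a-\varepsilon$, and for $2\le j\le n$,
$$jg-\xi-D(\theta^{-j}-1)\ge(j-1)(a-3\varepsilon).$$
Thus (3.6) holds with $\Gamma=b/(a-3\varepsilon)$. Moreover,
$$M(t,x)\le(1+\varepsilon)\max\{W_R(t),e^{(a-\delta)t}\}.$$
By Lemma 3.1(a) and (3.2), $\langle M(t,x)^q\rangle\le((1+\varepsilon)^q+o(1))U_q(t)$. By Lemma 3.1(c), $U_q(t)\sim\langle u(t,x)^q\rangle$. Letting $\varepsilon\downarrow0$ completes the proof of parts (i) of both theorems. ∎

### 3.4 Proof of parts (ii)

Lemma 2.4 applies with $w(s)=e^{as}$ in the total case and $w(s)=e^{as}k_s(0)$ in the local case. Under the hypotheses of (ii), $G(\infty)<\infty$. The ratios $f_j/u$ are therefore bounded by constants. It suffices to find their limits in probability under the law with density proportional to $u(t,x)^p$. All limits in $t$ below are meant in this sense.

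Bars refer to the homogeneous process with rates $b$ and $b_0$. Put $\lambda_j(s)=e^{-as}\bar f_j(s,0)$ in the total case and $\lambda_j(s)=e^{-as}\sum_z\bar f_j(s,z)$ in the local case. Then $\lambda_1(s)=1$. By Lemma 2.4, $\lambda_j(s)$ increases to a finite limit $\lambda_j$. In the total case, (2.1) gives $\lambda_j(s)=G(s)^{j-1}$, so $\lambda_j=\gamma^{j-1}$.

For fixed $s$, we claim that
$$\frac{T_{t-s}\bar f_j(s)(x)}{u(t,x)}\longrightarrow\lambda_j(s).\tag{3.7}$$
In the total case, this is Lemma 3.1(b) with $\pi=\delta_x$. In the local case, the numerator equals $\sum_zm_1(t-s,z,x)\bar f_j(s,z)$. We apply Lemma 3.1 with $A=\{x\}$, $q=p$ and $\pi=e^{-as}\bar f_j(s,\cdot)\le Ck_s(\cdot-y)$. Parts (b) and (c) of that lemma allow us to replace $m_1(t,x,x)$ by $m_1(t,x,y)$, both in the denominator and in the density. This proves (3.7).

The BRWRE is a thinning of the homogeneous process: kill particles at the additional rate $\xi_0-b_0$, and at each splitting delete one child with probability $1-\xi_2/b$. In this coupling $\eta\le\bar\eta$, and for every $L\ge1$,
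$$0\le\binom{\bar\eta}j-\binom\eta j\le(\bar\eta-\eta)\bar\eta^{j-1}\le L^{j-1}(\bar\eta-\eta)+L^{-1}\bar\eta^{j+1}.$$
Taking expectations and using Lemma 2.4 for the last term, we get
$$0\le\bar f_j(s)-f_j(s)\le L^{j-1}\big(\bar u(s)-u(s)\big)+CL^{-1}\bar u(s).$$
Apply $T_{t-s}$ and divide by $u(t,x)=T_{t-s}u(s)(x)$. By (3.7) with $j=1$, the right side tends to $C/L$. Since $L$ is arbitrary, (3.7) also holds with $f_j$ in place of $\bar f_j$.

By Lemma 2.4, replacing $T_{t-s}f_j(s)$ by $f_j(t)$ changes the ratio by at most $G(\infty)^{j-1}-G(s)^{j-1}$. Letting $s\to\infty$ gives $f_j(t,x)/u(t,x)\to\lambda_j$. Hence $u_n/u\to\sum_jc_{n,j}\lambda_j$, which is the stated constant in both theorems. ∎

### 3.5 Proof of parts (iii)

Now $a=0$, so that $\xi_0\ge b>0$. We may assume $n\ge2$. Put $V=-\xi$ and $h=-H$. The function $h$ is concave, nondecreasing and positive on $(0,\infty)$, with $h(0)=0$ and $h(s)=o(s)$. In particular, $\alpha^dh(t\alpha^{-d})$ is nondecreasing in $\alpha$, and (1.5) has a unique solution. Put
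$$\sigma=t\alpha^{-d},\qquad\tau=\alpha^2,\qquad\Lambda=t/\tau=\alpha^dh(\sigma).$$
Since $h(\sigma)/\sigma=\alpha^{-2}$, both $\alpha$ and $\sigma$ tend to infinity. So $h(\sigma)\ge h(1)$ for large $t$, and $ct^{d/(d+2)}\le\Lambda\le t$.

In the total case we set $\Theta=\tau$. In the local case, $\Theta\asymp\int_1^\tau s^{-d/2}\,ds$. By Lemma 3.1(c), we have to show that $\langle u_n(t,x)^p\rangle\asymp\Theta^{(n-1)p}U_p(t)$.

Let $\ell_t$ be the local times of $X$. Then $\langle e^{I_t}\rangle=\exp(-\sum_zh(\ell_t(z)))$. If the walk stays in $B_\alpha$, concavity gives
$$\sum_zh(\ell_t(z))\le|B_\alpha|\,h(t/|B_\alpha|)\le3^d\Lambda.$$
With (2.3) and $u\le1$, this yields
$$U_p(t)\ge U_1(t)^{\max(p,1)}\ge e^{-C\Lambda}.\tag{3.8}$$

**Upper bound.** We use a Lifshitz-tail argument. Let $V'=\min\{V,\alpha^{-2}\}$. Since $\sigma\alpha^{-2}=h(\sigma)$,
$$1-e^{-\sigma V'}\ge(1-e^{-h(\sigma)})(1-e^{-\sigma V}).$$
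Therefore
$$\langle e^{-\sigma V'(0)}\rangle\le1-(1-e^{-h(\sigma)})^2\le e^{-2c_1h(\sigma)},$$
where $c_1>0$ depends only on $h(1)$.

Let $R=L\alpha$ with a large constant $L$. Let $\mathcal E$ be the event that the average of $V'$ over $z+B_R$ is at least $c_1\alpha^{-2}$ for all $z\in x+B_{t^2}$. By Chebyshev's inequality,
$$\mathrm{Prob}(\mathcal E^c)\le Ct^{2d}e^{-c_1h(\sigma)|B_R|}\le Ct^{2d}e^{-c_1L^d\Lambda}.$$
Lemma 2.4 with $w=1$ gives $u_n\le Ct^{n-1}$. By (3.8), we can fix $L$ so large that $\mathcal E^c$ contributes $o(U_p(t))$.

On $\mathcal E$, the lower bound in (2.2) gives $\mathbb E_z\int_0^{R^2}V'(X_s)\,ds\ge c$ for $z\in x+B_{t^2}$. The integral is at most $L^2$, so $m_1(R^2,z)\le1-c_2$ for these $z$, with a constant $c_2>0$.

Now kill all particles on leaving $x+B_{t^2}$, and let $\eta'$ be the resulting count in $A$. By the Markov property, Lemma 2.4 applies to this process with
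$$w(s)=(1-c_2)^{\lfloor s/R^2\rfloor}\quad\text{(total case)},\qquad w(s)=k_{s/2}(0)(1-c_2)^{\lfloor s/(2R^2)\rfloor}\quad\text{(local case)}.$$
In either case $G(\infty)\le C\Theta$, so $E_x[(\eta')^n]\le C\Theta^{n-1}u(t,x)$.

For large $t$, we have $E_x[\eta-\eta']\le\mathbb P_x(N_t>t^2)\le e^{-t^2}$. Also $\eta^n-(\eta')^n\le n(\eta-\eta')^{1/2}\eta^{n-1/2}$. The Cauchy–Schwarz inequality then gives, on $\mathcal E$,
$$u_n(t,x)\le C\Theta^{n-1}u(t,x)+Ct^{n-1}e^{-t^2/2}.$$
The last term is negligible by (3.8). This proves the upper bound.

**Lower bound.** Define $Z=u(t-\tau,x)$ in the total case. In the local case define $Z=Z(t-\tau)$, where
$$Z(t')=\sup_ze^{-|z-y|/\alpha}m_1(t',z,x)$$
and $\alpha=\alpha(t)$ is kept fixed. We claim that
$$\langle Z^p\rangle\le CU_p(t).\tag{3.9}$$
In the total case, this follows from (3.8) and Lemma 2.6 with $s=\tau$ and large $K$.

In the local case, $m_1(\cdot,y,y)$ is log-convex by the spectral theorem. By Hölder's inequality, so is $U_p$. Since $U_p(0)=1$, (3.8) gives
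$$U_p(t-j\tau)\le U_p(t)^{1-j/\Lambda}\le e^{Cj}U_p(t),\qquad 0\le j\le\Lambda.$$
Put $r=\min(p,1)$. From $T_\tau\le S_\tau$ and (2.2),
$$Z(t')\le CZ(t'-\tau)^{1-r}\,\alpha^{-d}\sum_ze^{-r|z-y|/\alpha}m_1(t'-\tau,z,x)^r.$$
Let $\beta_j=\langle Z(t-j\tau)^p\rangle/U_p(t)$. The inequalities of Hölder and Jensen, used as in Lemma 3.1, give $\beta_j\le Ce^{Cj}\beta_{j+1}^{1-r}$. Bounding the supremum by a sum gives $\beta_j\le C\alpha^de^{Cj}$. Iterating from $j=1$ up to $j=\lceil\log t\rceil$ yields $\beta_1\le C$, which is (3.9).

By (3.9) and Markov's inequality, there is a constant $L'$ such that $\{Z\le L'u(t,x)\}$ has probability at least $1/2$ under the law with density proportional to $u(t,x)^p$. We work on this event and take $1\le s\le\tau$.

In the total case, $u$ decreases in time. The Cauchy–Schwarz inequality gives
$$T_{t-s}[u(s)^2](x)\ge\frac{u(t,x)^2}{u(t-s,x)}\ge\frac{u(t,x)}{L'}.$$

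In the local case, $T_{\tau-s}\le S_{\tau-s}$ and (2.2) give
$$m_1(t-s,x,z)\le CZe^{|z-y|/\alpha}\le Cu(t,x)e^{|z-y|/\sqrt s}.$$
We have $u(t,x)=\sum_zm_1(t-s,x,z)u(s,z)$ and $u(s,z)\le k_s(z-y)$. By (2.2), for a large constant $K$, the sites with $|z-y|>K\sqrt s$ contribute at most half of this sum. The Cauchy–Schwarz inequality over the remaining sites gives
$$\tfrac14u(t,x)^2\le T_{t-s}[u(s)^2](x)\cdot Cs^{d/2}u(t,x).$$

In both cases, integrating over $s\in[1,\tau]$ in Lemma 2.5 yields $u_2(t,x)\ge c\,\Theta\,u(t,x)$. Jensen's inequality for the size-biased law of $\eta(t,A)$ gives $u_n/u\ge(u_2/u)^{n-1}$. Hence
$$\langle u_n(t,x)^p\rangle\ge c\,\Theta^{(n-1)p}\langle u(t,x)^p\rangle.$$
This completes the proofs of Theorems 1.1 and 1.2. ∎

### 3.6 Proof of Proposition 1.3

Here $\xi\ge0$ and $H(t)=e^t-1$. By superadditivity of the $n$-th power and Jensen's inequality,
$$m_n(t,x,y)\ge m_1(s,x,y)\,m_1(t-s,y,y)^n\ge\kappa se^{-Ds}\,e^{n(\xi(y)-D)(t-s)}.$$
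Take $s=e^{-qt}$. Then $H(q(t-s))\ge H(qt)-q$, and the second bound follows.

For the first bound, let $\sigma=\min\{1,t-\max_z\ell_t(z)\}$. By convexity, for large $t$,
$$\sum_zH(q\ell_t(z))\le\frac t{t-\sigma}H(q(t-\sigma))\le(1-\sigma/2)H(qt).$$
With $\lambda=H(qt)/(2q)$, Minkowski's inequality gives
$$\langle m_1^q(t,x,y)\rangle^{1/q}\le e^{H(qt)/q}\,\mathbb E_x\big[e^{-\lambda\sigma};N_t\ge1\big].$$

Suppose $N_t=j\ge1$ and $\sigma\le s\le1/t$. Consecutive sites of the path differ, so some $\lceil j/2\rceil$ of the $j+1$ holding intervals have total length at most $s$. Given $N_t=j$, the jump times are uniform, and this event has probability at most $2^{2j+1}(s/t)^{\lceil j/2\rceil}$. Summing over $j$, we get
$$\mathbb P_x(N_t\ge1,\ \sigma\le s)\le Cts\,e^{-Dt},\qquad s\le1/t.$$
Hence
$$\mathbb E_x\big[e^{-\lambda\sigma};N_t\ge1\big]\le Cte^{-Dt}/\lambda+e^{-\lambda/t}\le Cte^{-Dt-qt},$$
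which proves the first bound. ∎

## Bibliography

[A00] S. Albeverio, L. V. Bogachev, S. A. Molchanov and E. B. Yarovaya, Annealed moment Lyapunov exponents for a branching random walk in a homogeneous random branching environment. *Markov Process. Related Fields* 6 (2000), 473–516.

[BHL15] F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi and S.-T. Yau, Li–Yau inequality on graphs. *J. Differential Geom.* 99 (2015); arXiv:1306.2561.

[BK01] M. Biskup and W. König, Long-time tails in the parabolic Anderson model with bounded potential. *Ann. Probab.* 29 (2001), 636–682.

[D60] J. Dixmier, Opérateurs de rang fini dans les représentations unitaires. *Publ. Math. IHÉS* 6 (1960).

[FS72] C. Fefferman and E. M. Stein, $H^p$ spaces of several variables. *Acta Math.* 129 (1972), 137–193.

[GM90] J. Gärtner and S. A. Molchanov, Parabolic problems for the Anderson model. I. *Comm. Math. Phys.* 132 (1990), 613–655.

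[GM98] J. Gärtner and S. A. Molchanov, Parabolic problems for the Anderson model. II. *Probab. Theory Related Fields* 111 (1998), 17–55.

[GS11] J. Gärtner and A. Schnitzler, Time correlations for the parabolic Anderson model. *Electron. J. Probab.* 16 (2011); arXiv:1010.1510.

[GKS13] O. Gün, W. König and O. Sekulović, Moment asymptotics for branching random walks in random environment. *Electron. J. Probab.* 18 (2013), no. 63. We refer to the version arXiv:1208.0306 of August 2012.

[H90] W. Hebisch, A multiplier theorem for Schrödinger operators. *Colloq. Math.* 60/61 (1990), 659–664.

[HKM06] R. van der Hofstad, W. König and P. Mörters, The universality classes in the parabolic Anderson model. *Comm. Math. Phys.* 267 (2006), 307–353.

[K20] W. König, Branching random walks in random environment: a survey. arXiv:2010.06942.

[KY21] V. Kutsenko and E. Yarovaya, Symmetric branching random walks in random media: comparing theoretical and numerical results. arXiv:2109.09126.

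[LL10] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*. Cambridge University Press, 2010.

[OR16] M. Ortgiese and M. I. Roberts, Intermittency for branching random walk in Pareto environment. *Ann. Probab.* 44 (2016); arXiv:1405.5449.
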